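\documentclass[notitlepage,twocolumn,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage[hidelinks]{hyperref}

\newcommand{\wA}{\bar\omega_{\mathrm A}}
\newcommand{\wB}{\bar\omega_{\mathrm B}}
\newcommand{\nA}{\nu_{\mathrm A}}
\newcommand{\nC}{\nu_{\mathrm C}}
\newcommand{\xA}{x_{\mathrm A}}
\newcommand{\xC}{x_{\mathrm C}}
\newcommand{\EP}{E^{\mathrm P}_2}
\newcommand{\Wid}{W_{\mathrm{ideal}}}

\begin{document}

\title{The optimal Pauli engine: unit efficiency and the exact
work--efficiency front in the BEC-BCS crossover}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Pauli engine produces work by switching a trapped gas between Bose and Fermi statistics. Its realization at a broad Feshbach resonance reached an efficiency of 25\%, and the Otto value $1-1/r$, with $r$ the compression ratio, was proposed as its upper limit. Here we determine the best quasistatic performance of this machine. We show that the realized cycle cannot exceed $1-1/\sqrt r$ at any temperature, whereas the same expression is a lower bound on the BCS side. We then construct a cycle at a narrow resonance, in which compression transfers atoms from the Fermi sea into a molecular condensate. In the limit of zero width and temperature it has unit efficiency at every $r>1$ and a macroscopic work output. For $r=3$ it delivers 84\% of the ideal Bose--Fermi work, more than the original cycle can deliver at any efficiency. Finally, we derive in closed form the largest work compatible with a given efficiency, for every equilibrium gas whose fermionic branch is no stiffer than the ideal Fermi gas. The narrow-resonance engine attains this bound at all efficiencies from the Otto value to one.
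\end{abstract}

\maketitle

An engine is judged by the work it delivers per cycle and by the fraction of its input that this work represents. When the input is heat, the second law limits that fraction. When the input comes from an external field and the entropy stays constant, there is no Carnot limit, and the performance is set by the equation of state of the working medium. In a degenerate gas, the equation of state depends above all on whether the particles are bosons or fermions.

Koch \textit{et al.} turned this dependence into an engine \cite{koch}. They compressed a molecular Bose-Einstein condensate (mBEC) of $^6$Li, converted it into a unitary Fermi gas at a broad Feshbach resonance \cite{chin}, expanded it, and converted it back. The efficiency reached 25\%. They identified the work $\Wid$ and the Otto efficiency of an ideal Bose--Fermi cycle as upper bounds. They also found that deeper molecular binding raises the work while driving the efficiency to zero, and left the optimal operating point open.

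Related machines have followed. An isentropic engine with an atomic condensate reached an efficiency of $0.45\pm0.1$, with Thomas-Fermi value $1-r^{-6/5}$ at compression ratio $r$ \cite{simmons}. Statistics-changing strokes have been combined with heat baths in the Lieb-Liniger gas \cite{menon} and in the BEC-BCS crossover \cite{lira}. Degenerate gases are also known to maximize the efficiency of engines that exchange particles with reservoirs \cite{marzolino}. These bath-driven cycles can be highly efficient, but they run on heat or on a flow of matter. To our knowledge, the best performance of the isolated Pauli cycle has not been determined.

Here we solve this problem for quasistatic operation, keeping the four strokes and the definitions of work and efficiency of Ref.~\cite{koch}. We first show that the realized cycle is held below $1-r^{-1/2}$. We then show that a narrow resonance allows every efficiency from the Otto value up to one, with a work output comparable to $\Wid$. Our central result, Eq.~\eqref{eq:front}, is that these cycles are optimal. The bounds use only scaling and convexity, and require no approximate equation of state for the crossover.

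The mechanism can be seen in a simple model at zero temperature. Let each trap level $\epsilon_j$ below the Fermi energy $E_F$ hold two atoms of opposite spin, and let any such pair be free to form a molecule of energy $\nu$. Since molecules are bosons, all of them can have this same energy, and the pair costs $\min(2\epsilon_j,\nu)$. Compression multiplies each $\epsilon_j$ by $r$. Raising $\nu$ until all molecules dissociate then requires the energy $\max(2r\epsilon_j-\nu,0)$ for pair $j$. After expansion, restoring $\nu$ gives $\max(2\epsilon_j-\nu,0)$ back to the field, and this part of the input is not converted into work. For $\nu<0$ the binding energy inflates both amounts, as in the experiment. For $\nu=0$ their ratio is $1/r$, which gives the Otto efficiency. For $\nu=2E_F$, nothing is given back, although every pair with $\epsilon_j>E_F/r$ still takes up energy. What is needed is therefore a molecular level \emph{above} the atomic threshold, and a narrow resonance provides one.

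\subsection*{Controlling the molecular level}

We consider $N$ fermionic atoms of mass $m$, equally divided between two spin states, in a harmonic trap of geometric mean frequency $\bar\omega$. The magnetic field sets the detuning $\nu$ of a closed-channel molecule. As in Ref.~\cite{koch}, energies are measured from the threshold of free atoms, so that binding energy is fully included. The gas stays in equilibrium at fixed entropy $S$. Unless stated otherwise we take $N$ large, so that the local density approximation holds.

The stroke A$\to$B compresses the trap from $\wA$ to $\wB=r\wA$ at detuning $\nA$. The Pauli stroke B$\to$C raises the detuning to $\nC$ and supplies the energy $\EP=E_{\mathrm C}-E_{\mathrm B}$. The stroke C$\to$D expands the trap. The return stroke D$\to$A gives the energy $Q=E_{\mathrm D}-E_{\mathrm A}\ge0$ back to the field. The work output and the efficiency are
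\begin{equation}
W=\EP-Q,\qquad \eta=\frac{W}{\EP}=1-\frac{Q}{\EP}.
\label{eq:def}
\end{equation}
Neither $\EP$ nor $Q$ is heat. The machine transfers energy from the magnetic field to the trap, and $\eta=1$ is consistent with the second law.

Our energy unit $E_0$ is the energy of the ideal Fermi gas with the same $N$ and $S$ in the trap $\wA$. At zero temperature $E_0=3NE_F/4$, with $E_F=\hbar\wA(3N)^{1/3}=\hbar^2k_F^2/2m=k_BT_F$. The limits proposed in Ref.~\cite{koch} then read $\Wid=(r-1)E_0$ and $\eta_{\mathrm{Otto}}=1-1/r$.

\subsection*{Pairing contribution at a broad resonance}

At a broad resonance the field enters only through the scattering length $a$. Let $x=1/k_Fa$, so that $\xC<\xA$. The energy exchanged in a field sweep is an integral over Tan's contact \cite{tan}, which cannot decrease with $1/a$ at fixed entropy \cite{werner}. Compression moves the gas toward unitarity from either side. Combining these two facts gives (see Appendix)
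\begin{subequations}\label{eq:sqrt}
\begin{align}
\eta&\le 1-r^{-1/2}, && 0\le\xC<\xA\quad\text{(BEC side)},\label{eq:sqrtBEC}\\
\eta&\ge 1-r^{-1/2}, && \xC<\xA\le0\quad\text{(BCS side)}.\label{eq:sqrtBCS}
\end{align}
\end{subequations}
Both inequalities hold at every entropy, and also at every finite $N$ if the compression preserves the shape of the trap. Both are sharp, since equality is approached by short sweeps that touch unitarity.

The experiment of Ref.~\cite{koch} has $\xC=0$ and falls under Eq.~\eqref{eq:sqrtBEC}. No choice of temperature or binding energy can bring it to the Otto value. At $r=1.5$, where about 7\% was measured, the limit is 18.4\% instead of 33.3\%. Its work is limited as well. Since compression costs energy, at zero temperature $W\le E_{\mathrm C}-E_{\mathrm D}=\sqrt\xi\,\Wid\approx0.61\,\Wid$, where $\xi\approx0.37$ is the Bertsch parameter \cite{ku,zurn}.

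Moving both fields to the BCS side turns the ceiling into a floor. If the Pauli stroke ends in the ideal Fermi gas, $\xC\to-\infty$, the efficiency equals $\eta_{\mathrm{Otto}}$ for $\xA=0$ and exceeds it for every $\xA<0$. The Otto value is thus not a general bound. However, these cycles yield at most $(1-\sqrt\xi)\Wid\approx0.39\,\Wid$ at zero temperature. Moreover, the contact never vanishes, so $\eta<1$ for every cycle at a broad resonance.

\subsection*{Performance of the narrow-resonance engine}

When the width of the resonance tends to zero, the gas becomes an ideal mixture of atoms and molecules in chemical equilibrium \cite{falco,williams,gurarie}. At zero temperature, atoms fill the trap up to the energy $\nu/2$ and all remaining pairs condense. We use this known medium with the detunings
\begin{equation}
\nA=2sE_F,\quad 0\le s\le1,\qquad \nC\ge2rE_F .
\label{eq:protocol}
\end{equation}
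The fraction of atoms bound in molecules is $1-s^3$ at A, rises to $1-(s/r)^3$ at B, and vanishes at C and D. The four corner energies give $W=w(s)E_0$ and $Q=q(s)E_0$, where
\begin{subequations}\label{eq:wq}
\begin{align}
w(s)&=r-1-\frac{s^4}{3}\left(1-\frac1{r^3}\right),\\
q(s)&=1-\frac{4s}{3}+\frac{s^4}{3}.
\end{align}
\end{subequations}
The efficiency is $\eta(s)=w(s)/[w(s)+q(s)]$.

At $s=0$ the engine reaches $\Wid$ and $\eta_{\mathrm{Otto}}$ together. As $s$ grows, the returned energy falls linearly while the work falls only as $s^4$, so that efficiency is at first gained almost for free. At $s=1$ we obtain
\begin{equation}
\eta=1,\qquad \frac{W}{\Wid}=1-\frac{r^2+r+1}{3r^3}.
\label{eq:unit}
\end{equation}
The work is positive for every $r>1$ and scales as $N^{4/3}\hbar\wA$. For $r\ge1.7$ it exceeds the largest work available to the original cycle, and for large $r$ it approaches $\Wid$.

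In this cycle the return stroke stops just as the molecular level touches twice the Fermi energy, so it exchanges no energy. The change from Fermi to Bose statistics is made by the compression instead. The Pauli stroke keeps its original role: for $r=3$ it turns a gas with 96\% of its atoms in the condensate into a Fermi sea. Table~\ref{tab:comp} compares the cycles at this compression ratio. For $N=5\times10^5$, Eq.~\eqref{eq:unit} gives $W=7.2\times10^7\,\hbar\wA$.

\begin{table}[tb]
\caption{\textbf{Comparison of Pauli cycles.} Values of the closed formulas at zero temperature for $r=3$ and $\xi=0.37$. The best efficiency measured in Ref.~\cite{koch} is 0.25, and the upper bounds proposed there coincide with the row $s=0$.}
\label{tab:comp}
\begin{ruledtabular}
\begin{tabular}{lcc}
Cycle & $\eta$ & $W/\Wid$\\ \hline
Broad, mBEC to unitarity & $\le0.423$ & $\le0.61$\\
Broad, unitarity to ideal gas & 0.667 & 0.39\\
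Narrow, $s=0$ & 0.667 & 1\\
Narrow, $s=1/2$ & 0.848 & 0.99\\
Narrow, $s=3/4$ & 0.947 & 0.95\\
Narrow, $s=1$ & 1 & 0.84\\
\end{tabular}
\end{ruledtabular}
\end{table}

The efficiency is only weakly affected by a small temperature. Let $t=T_{\mathrm D}/T_F$ be the reduced temperature of the Fermi gas at D, and let $\sigma=S/Nk_B$, so that $\sigma\simeq\pi^2t$ for small $t$. For zero width, $s=1$ and $\nC\to\infty$ we prove
\begin{equation}
1-\eta\le\frac{4\zeta(4)\,t^4}{r\,(1-0.426\,\sigma^{4/3})-4/3},
\label{eq:thermal}
\end{equation}
provided that $\sigma\le1.8$ and the denominator is positive. The denominator is itself a lower bound on $\EP$ in units of $3NE_F/4$. For $r=3$ and $t=0.05$, the efficiency exceeds 99.99\% and the work is at least 57\% of the zero-temperature $\Wid$. Entropy therefore costs mainly work.

Some atom--molecule coupling is needed for the conversion to occur. We show in the Appendix that a coupling of fixed range changes the energy per atom by an amount that vanishes with its strength, uniformly in $N$ and $S$. Equations~\eqref{eq:wq} and \eqref{eq:unit} are thus limits of coupled systems. In terms of the width parameter $R^*$ \cite{petrov}, the returned energy for $s$ just above one is, to leading order in $1/k_FR^*$,
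\begin{equation}
Q\simeq\frac{0.20}{k_FR^*}\,E_0 .
\label{eq:width}
\end{equation}
For $r=3$ this gives $1-\eta\simeq0.12/k_FR^*$.

\subsection*{Analysis of optimality}

Could a different resonance or a different choice of interactions do better? The question needs one restriction, because a sufficiently strong repulsion during the expansion would produce arbitrarily large work that has nothing to do with statistics. We require the gas at $\nC$ to be \emph{no stiffer than the ideal Fermi gas}. This means that its isentropic bulk modulus, defined with the harmonic volume $\bar\omega^{-3}$ \cite{romero}, never exceeds that of the ideal Fermi gas with the same $N$, $S$ and $\bar\omega$. The condition holds with equality far above a resonance of any width, where the atoms are free. We prove in the Appendix that it also holds at unitarity and on the whole BCS side of a broad resonance, at every entropy. The gas at $\nA$ is arbitrary, as long as it is in equilibrium.

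For every such engine, at any entropy and for every $s\in[0,1]$,
\begin{equation}
\eta\ge\eta(s)\quad\Longrightarrow\quad W\le w(s)\,E_0 .
\label{eq:front}
\end{equation}
In addition, $W\le(r-1)E_0$ at any efficiency. The cycles of Eq.~\eqref{eq:protocol} attain equality at zero temperature. The curve $(\eta(s),w(s))$ is therefore the exact work--efficiency front of this class of machines, which includes the experiment of Ref.~\cite{koch}. The two limits proposed there form its endpoint of lowest efficiency.

The trade-off comes from thermodynamic stability. If little energy is returned, the gas at A has almost the energy of the Fermi gas at D. It must then have a sizeable pressure, since otherwise its energy would exceed that of the fermionic branch in a weaker trap. Stability forbids this pressure to fall during compression. The cheapest compression is hence the one at constant pressure, and its cost is the $s^4$ term of Eq.~\eqref{eq:wq}.

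The proof also identifies the optimal medium. At zero temperature, an engine lies on the front with $s>0$ only if its chemical potential is constant throughout the compression. This is impossible for a gas whose density is a finite function of the local chemical potential. The medium must be able to store a macroscopic number of particles at fixed energy in a negligible volume, which is what an ideal condensate does. The low cost of compressing a condensate has been used before in heat engines \cite{myers}. Here it is required for optimality.

\subsection*{Perspectives}

We have shown that the low efficiency of the first Pauli engine is a property of the BEC side of a broad resonance. With the molecular level placed above threshold, the same four strokes can convert all of the supplied energy into work, and no engine in the class considered gives more work at the same efficiency.

Equation~\eqref{eq:sqrtBCS} can be tested in the existing setup by changing only the two magnetic fields. A candidate for the optimal cycle is the narrow $^6$Li resonance near 543~G, with $R^*\approx1.8\,\mu$m \cite{hazlett}. The atom number and trap of Ref.~\cite{koch} give $k_FR^*\approx6$, for which the leading-order estimate at $r=3$ is $\eta\approx98\%$. This figure is not a bound, and like all our results it assumes slow strokes without loss. Closed-channel $^6$Li$_2$ molecules decay quickly in mutual collisions \cite{wang}, so an experiment would need to suppress this decay. The largest power attainable with finite conversion and loss rates remains an open question.

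\appendix
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{M.\arabic{equation}}

\paragraph*{Model and general properties.}
The Hamiltonian has the form $H=H_0(\bar\omega)+\nu\hat N_m$, where $\hat N_m\ge0$ counts closed-channel molecules and $H_0$ does not depend on the field. We neglect background scattering between atoms, so that $\nu\to\infty$ gives the ideal Fermi gas. We write $\lambda=\bar\omega/\wA$ and $z=\lambda^3$. The equilibrium energy $E(\lambda,\nu)$ is the minimum of $\mathrm{tr}(\rho H)$ over states with the given $N$ and $S$. We use two properties.

(i) $E$ is nondecreasing and concave in $\nu$. Indeed, it is a minimum of nondecreasing affine functions of $\nu$ over a set of states that does not depend on $\nu$.

(ii) For large $N$, $zE$ is convex in $z$. Let $P(T,\mu)$ be the exact pressure of the uniform gas. The grand potential in the trap $V$ is $\Omega=-\int d^3r\,P(T,\mu-V(\mathbf r))$. Rescaling each coordinate by its trap frequency gives $\Omega=-\Pi(T,\mu)/z$, with $\Pi$ independent of $\lambda$ and of the trap anisotropy. The Legendre transform to fixed $N$ and $S$ reads
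\begin{equation}
zE=\sup_{T\ge0,\,\mu}\left[z\,(\mu N+TS)-\Pi(T,\mu)\right].
\label{eq:legendre}
\end{equation}
This is a supremum of affine functions of $z$. It is therefore convex, with slope $\mu N+TS$. For an ideal molecular gas the supremum is restricted to $2\mu\le\nu$, which does not affect the argument.

With the volume $v=1/z$, the isentropic bulk modulus is $v\,\partial_v^2E=z^2\partial_z^2(zE)$. The ideal Fermi gas has $E=\lambda E_0$. The stiffness condition of the main text thus states that
\begin{equation}
z\,\Delta\equiv z\left[\lambda E_0-E(\lambda,\nC)\right]\ \text{is convex in }z .
\label{eq:soft}
\end{equation}

\paragraph*{Broad resonance.}
The zero-range gas is the broad limit of the two-channel model, in which $1/a$ is a decreasing affine function of $\nu$ \cite{gurarie}. For equal masses, $a$ is its only interaction length. At fixed $N$ and $S$, dimensional analysis gives
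\begin{equation}
E=\lambda\left[E_0-d\big(x/\sqrt\lambda\big)\right],\qquad d(-\infty)=0 .
\label{eq:scaling}
\end{equation}
This holds for any $N$ at fixed trap shape, and for any harmonic compression at large $N$. By (i), $d$ is nondecreasing and convex, as is known from Refs.~\cite{tan,werner}. Its derivative $d'$ is proportional to the contact. First-order perturbation theory gives $d(y)\propto1/|y|$ for $y\to-\infty$, so by convexity $d'>0$ everywhere.

Inserting Eq.~\eqref{eq:scaling} at $\lambda=1$ and $\lambda=r$, we find
\begin{equation}
Q=\int_{\xC}^{\xA}\!d'(x)\,dx,\quad
\EP=\sqrt r\int_{\xC}^{\xA}\!d'\!\left(\frac{x}{\sqrt r}\right)dx .
\end{equation}
For $x\ge0$ we have $d'(x/\sqrt r)\le d'(x)$, hence $\EP\le\sqrt r\,Q$. For $x\le0$ both inequalities are reversed. This proves Eq.~\eqref{eq:sqrt}. If one endpoint is zero and the other tends to zero, both integrands tend to the same positive limit, which proves sharpness. Since $d'>0$, we always have $Q>0$.

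For $\xC=-\infty$ the integrals give
\begin{equation}
\eta=1-\frac1r\,\frac{d(\xA)}{d(\xA/\sqrt r)} .
\end{equation}
The last ratio equals one at $\xA=0$ and is smaller than one for $\xA<0$. The work $W=r\,d(\xA/\sqrt r)-d(\xA)$ has the derivative $\sqrt r\,d'(\xA/\sqrt r)-d'(\xA)>0$ for $\xA\le0$. On this side it is therefore largest at unitarity, where it equals $(r-1)d(0)$. At zero temperature $d(0)=(1-\sqrt\xi)E_0$.

It remains to verify Eq.~\eqref{eq:soft} for $\xC\le0$. Here $z\Delta=z^{4/3}d(y)$ with $y=\xC z^{-1/6}$. On such a function $z\partial_z$ acts on $d$ as $4/3-(y/6)\partial_y$. Using $z^2\partial_z^2=z\partial_z(z\partial_z-1)$, we obtain
\begin{equation}
\partial_z^2(z\Delta)=\frac{16\,d-9\,y\,d'+y^2d''}{36\,z^{2/3}}\ge0 ,
\end{equation}
because $d,d',d''\ge0$ and $y\le0$. If $d$ is not smooth, the same identity holds for distributions.

\paragraph*{Energies at zero width.}
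Let $f$ be the fraction of unbound atoms at zero temperature. Their Fermi sea has the energy $\lambda E_0f^{4/3}$. The molecules contribute $\nu N(1-f)/2$, and their zero-point energy is smaller than $E_0$ by a factor of order $N^{-1/3}$. With $\nu=2sE_F\ge0$,
\begin{align}
\frac{E}{E_0}&=\min_{0\le f\le1}\left[\lambda f^{4/3}+\frac{4s}{3}(1-f)\right]\nonumber\\
&=\begin{cases}\dfrac{4s}{3}-\dfrac{s^4}{3\lambda^3},& s\le\lambda,\\[2mm] \lambda,& s\ge\lambda.\end{cases}
\label{eq:ideal}
\end{align}
The minimum lies at $f=\min[(s/\lambda)^3,1]$. For the detunings of Eq.~\eqref{eq:protocol}, $E_{\mathrm A}$ and $E_{\mathrm B}$ follow from the first case at $\lambda=1$ and $\lambda=r$, while $E_{\mathrm C}=rE_0$ and $E_{\mathrm D}=E_0$. Equation~\eqref{eq:def} then gives Eq.~\eqref{eq:wq}.

\paragraph*{Derivation of the front.}
For an arbitrary engine satisfying Eq.~\eqref{eq:soft}, define
\begin{align}
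\Phi(z)&=z\left[E(\lambda,\nA)+\Delta\right]/E_0\nonumber\\
&=z^{4/3}-z\left[E(\lambda,\nC)-E(\lambda,\nA)\right]/E_0 .
\end{align}
The first form shows that $\Phi$ is convex, by (ii) and Eq.~\eqref{eq:soft}. The second shows that $\Phi\le z^{4/3}$ for all $z>0$, by (i). It also gives $Q/E_0=1-\Phi(1)$ and $\EP/E_0=r-\Phi(r^3)/r^3$.

Fix $0<s<1$ and subtract the tangent to $z^{4/3}$ at $z=s^3$,
\begin{equation}
\delta(z)=\Phi(z)-\frac{4sz-s^4}{3}.
\end{equation}
The function $\delta$ is convex, $\delta(s^3)\le0$, and
\begin{equation}
\frac{Q}{E_0}=q-\delta(1),\qquad
\frac{W}{E_0}=w+\delta(1)-\frac{\delta(r^3)}{r^3},
\label{eq:delta}
\end{equation}
with $q=q(s)$ and $w=w(s)$. Convexity at the three points $s^3<1<r^3$ gives
\begin{align}
(r^3-s^3)\,\delta(1)&\le(r^3-1)\,\delta(s^3)+(1-s^3)\,\delta(r^3)\nonumber\\
&\le(1-s^3)\,\delta(r^3).
\end{align}
Using this to eliminate $\delta(r^3)$ from Eq.~\eqref{eq:delta}, we obtain
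\begin{equation}
\frac{W}{E_0}-w\le\kappa\left(\frac{Q}{E_0}-q\right),\quad
\kappa=\frac{s^3(1-r^{-3})}{1-s^3}.
\label{eq:linear}
\end{equation}
The limit $s\to0$ yields $W\le(r-1)E_0$.

Now let $\eta\ge\eta(s)$, which means $Q\le Wq/w$. Equation~\eqref{eq:linear} becomes
\begin{equation}
\left(\frac{W}{E_0}-w\right)\left(1-\frac{\kappa q}{w}\right)\le0 .
\end{equation}
The second factor is positive, because
\begin{equation}
w-\kappa q=w(1)+\frac{(1-r^{-3})(1-4s^3+3s^4)}{3(1-s^3)},
\end{equation}
where $w(1)>0$ and $1-4s^3+3s^4=(1-s)^2(1+2s+3s^2)\ge0$. Hence $W\le wE_0$. If $\eta=1$, this holds for all $s<1$, and we let $s\to1$. This completes the proof of Eq.~\eqref{eq:front}.

\paragraph*{Case of equality.}
Suppose that $W=w(s)E_0$ and $Q=q(s)E_0$ for some $0<s\le1$. Equation~\eqref{eq:delta} gives $\delta(1)=\delta(r^3)=0$, so $\delta\le0$ on $[1,r^3]$ by convexity. The left derivative of $\delta$ at $z=1$ is nonnegative. For $s<1$ this follows from $\delta(s^3)\le0$, and for $s=1$ from $\delta(z)\le z^{4/3}-(4z-1)/3=O[(1-z)^2]$. Thus also $\delta\ge0$ on $[1,r^3]$, and $\Phi$ is affine there.

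A sum of two convex functions is affine only if both are. The slope $\mu N+TS$ of $zE(\lambda,\nA)$ is therefore constant during the compression, and at zero temperature so is $\mu$. If the density were a locally bounded function $n$ of the local chemical potential, then $N\bar\omega^3=\int d^3u\,n(\mu-mu^2/2)$ would be fixed by $\mu$. This is impossible when $\bar\omega$ changes at fixed $N$.

\paragraph*{Finite temperature.}
We take zero width, $\nA=2E_F$ and $\nC\to\infty$. The gas at D is an ideal Fermi gas with temperature $T_{\mathrm D}$ and chemical potential $\mu_{\mathrm D}$. Since the density of states increases with energy, $\mu_{\mathrm D}\le E_F$. The pair $(T_{\mathrm D},\mu_{\mathrm D})$ is thus admissible in Eq.~\eqref{eq:legendre} for point A, where it gives a lower bound on $E_{\mathrm A}$. The atomic terms add up to $E_{\mathrm D}$, and the grand potential of the molecules remains:
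\begin{align}
Q&\le\frac{(k_BT_{\mathrm D})^4}{(\hbar\wA)^3}\,
\mathrm{Li}_4\!\left(e^{(2\mu_{\mathrm D}-\nA)/k_BT_{\mathrm D}}\right)\nonumber\\
&\le3\zeta(4)\,t^4NE_F .
\label{eq:Qth}
\end{align}

To bound $E_{\mathrm B}$ from above, we use a trial state of $N/2$ molecules and no atoms. Its temperature $T_m$ is fixed by $S=4\zeta(4)k_B(k_BT_m/\hbar\wB)^3$, that is, $k_BT_m=rE_F[\sigma/12\zeta(4)]^{1/3}$. This state is condensed for $\sigma\le2\zeta(4)/\zeta(3)=1.80\ldots$, and its energy is $NE_F+3T_mS/4$. Since $E_{\mathrm C}\ge3rNE_F/4$,
\begin{equation}
\EP\ge\frac34NE_F\left[r\left(1-\frac{\sigma^{4/3}}{[12\zeta(4)]^{1/3}}\right)-\frac43\right].
\label{eq:E2th}
\end{equation}
Equations~\eqref{eq:Qth} and \eqref{eq:E2th}, with $[12\zeta(4)]^{-1/3}<0.426$, give Eq.~\eqref{eq:thermal}.

\paragraph*{Approach to zero width.}
Let $\psi_{\uparrow,\downarrow}$ and $\phi$ be the atomic and molecular fields. A coupling with a real form factor $\chi$, of norm $\varepsilon=(\int\chi^2)^{1/2}$, can be written as
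\begin{align}
H_c&=\int d^3x\,X^\dagger(\mathbf x)\,\psi_\uparrow(\mathbf x)+\text{H.c.},\nonumber\\
X(\mathbf x)&=\int d^3y\,\chi(\mathbf x-\mathbf y)\,
\phi\big(\tfrac{\mathbf x+\mathbf y}{2}\big)\,\psi^\dagger_\downarrow(\mathbf y).
\end{align}
The quartic terms cancel in the anticommutator, which leaves only the molecular and atomic densities:
\begin{equation}
\{X^\dagger,X\}=\!\int\! d^3y\,\chi^2(\mathbf x-\mathbf y)
\left[\hat n_m\big(\tfrac{\mathbf x+\mathbf y}{2}\big)+8\hat n_\downarrow(\mathbf y)\right].
\end{equation}
The factor 8 comes from $\delta^3(\mathbf y/2)=8\,\delta^3(\mathbf y)$. Since $\hat N_\uparrow=\hat N_\downarrow=N/2-\hat N_m$, it follows that $\int d^3x\,X^\dagger X\le\varepsilon^2(\hat N_m+8\hat N_\downarrow)\le4\varepsilon^2N$. The Cauchy-Schwarz inequality then gives, in every state,
\begin{equation}
|\langle H_c\rangle|\le2\sqrt{4\varepsilon^2N}\,\sqrt{N/2}=\sqrt8\,\varepsilon N .
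\end{equation}
By the variational definition of $E$, each corner energy lies within $\sqrt8\,\varepsilon N$ of its zero-width value, for all $N$ and $S$. The front is therefore approached as $\varepsilon/E_F\to0$, whether this limit is taken before or after $N\to\infty$. This bound establishes the limit, but it greatly overestimates the correction for a short-range coupling, which we compute next.

\paragraph*{Leading correction from the width.}
Consider a contact coupling $g$, with $g^2=4\pi\hbar^4/m^2R^*$, and measure $\nu$ from the physical position of the resonance \cite{petrov,gurarie}. For $s>1$ the unperturbed ground state at A is the Fermi sea. Two atoms with relative wave number $k$ form a virtual molecule at the energy cost $\nA-\hbar^2k^2/m>0$. To second order in $g$,
\begin{equation}
Q=\frac{4\pi\hbar^2}{mR^*}\int d^3r\,n_\uparrow n_\downarrow
\left\langle\frac{1}{sk_F^2-k^2}\right\rangle .
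\label{eq:second}
\end{equation}
Here $n_\uparrow=n_\downarrow=k_F^3(1-\rho^2)^{3/2}/6\pi^2$, where $\rho$ is the radius in units of the cloud size, and the average runs over the local Fermi sea.

The variable $u=k/(k_F\sqrt{1-\rho^2})$ has the distribution $24u^2(1-3u/2+u^3/2)$ on $[0,1]$, with moments $\langle u^{2j}\rangle=18/[(2j+3)(j+2)(j+3)]$. The average of $(1-\rho^2)^j$ with weight $n_\uparrow n_\downarrow$ is $(4)_j/(11/2)_j$, where $(b)_j$ is the rising factorial. Finally, $\int d^3r\,n_\uparrow n_\downarrow=(N/2)(k_F^3/6\pi^2)(512/315\pi)$. Expanding the denominator in Eq.~\eqref{eq:second} gives
\begin{align}
Q&=\frac{1024}{945\pi^2}\,\frac{NE_F}{k_FR^*}\sum_{j\ge0}\frac{c_j}{s^{j+1}},\nonumber\\
c_j&=\frac{18}{(2j+3)(j+2)(j+3)}\,\frac{(4)_j}{(11/2)_j}.
\end{align}
The coefficients decay as $j^{-9/2}$, and $\sum_jc_j=1+0.218+0.072+0.030+\dots\approx1.36$. Letting $s\to1^+$ in this leading-order term and using $NE_F=4E_0/3$ gives Eq.~\eqref{eq:width}. Since $Q$ vanishes at zero width, corrections to $\EP$ affect $\eta$ only at higher order.

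\begin{thebibliography}{99}

\bibitem{koch} J. Koch, K. Menon, E. Cuestas, S. Barbosa, E. Lutz, T. Fogarty, T. Busch, and A. Widera, A quantum engine in the BEC--BCS crossover, Nature \textbf{621}, 723 (2023); arXiv:2209.14202.

\bibitem{chin} C. Chin, R. Grimm, P. Julienne, and E. Tiesinga, Rev. Mod. Phys. \textbf{82}, 1225 (2010).

\bibitem{simmons} E. Q. Simmons \textit{et al.}, Thermodynamic engine with a quantum degenerate working fluid, Phys. Rev. Research \textbf{5}, L042009 (2023).

\bibitem{menon} K. Menon, T. Busch, and T. Fogarty, Leveraging quantum statistics to enhance heat engines, Quantum Sci. Technol. \textbf{10}, 045039 (2025).

\bibitem{lira} S. Henr\'iquez Lira, F. Isaule, M. HvE Groves, F. J. Pe\~na, P. Vargas, and T. Fogarty, Quantum statistical thermal engine at the BCS--BEC crossover, arXiv:2609.37592.

\bibitem{marzolino} U. Marzolino, Quantum thermochemical engines, Phys. Rev. Applied \textbf{21}, 034003 (2024).

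\bibitem{tan} S. Tan, Ann. Phys. (N.Y.) \textbf{323}, 2971 (2008).

\bibitem{werner} F. Werner and Y. Castin, Phys. Rev. A \textbf{86}, 013626 (2012).

\bibitem{ku} M. J. H. Ku, A. T. Sommer, L. W. Cheuk, and M. W. Zwierlein, Science \textbf{335}, 563 (2012).

\bibitem{zurn} G. Z\"urn, T. Lompe, A. N. Wenz, S. Jochim, P. S. Julienne, and J. M. Hutson, Phys. Rev. Lett. \textbf{110}, 135301 (2013).

\bibitem{falco} G. M. Falco and H. T. C. Stoof, Phys. Rev. Lett. \textbf{92}, 130401 (2004).

\bibitem{williams} J. E. Williams, N. Nygaard, and C. W. Clark, Phase diagrams for an ideal gas mixture of fermionic atoms and bosonic molecules, New J. Phys. \textbf{6}, 123 (2004).

\bibitem{gurarie} V. Gurarie and L. Radzihovsky, Ann. Phys. (N.Y.) \textbf{322}, 2 (2007).

\bibitem{petrov} D. S. Petrov, Phys. Rev. Lett. \textbf{93}, 143201 (2004).

\bibitem{romero} V. Romero-Roch\'in, Phys. Rev. Lett. \textbf{94}, 130601 (2005).

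\bibitem{myers} N. M. Myers, F. J. Pe\~na, O. Negrete, P. Vargas, G. De Chiara, and S. Deffner, New J. Phys. \textbf{24}, 025001 (2022).

\bibitem{hazlett} E. L. Hazlett, Y. Zhang, R. W. Stites, and K. M. O'Hara, Phys. Rev. Lett. \textbf{108}, 045304 (2012).

\bibitem{wang} T. T. Wang, M.-S. Heo, T. M. Rvachov, D. A. Cotta, and W. Ketterle, Phys. Rev. Lett. \textbf{110}, 173203 (2013).

\end{thebibliography}

\end{document}
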